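# Beyond the exponent 4/3 and the threshold 3/4 in the fractal Elekes–Rónyai problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be real analytic and not locally of the form $h(a(x)+b(y))$, and let $A,B$ be Borel sets of Hausdorff dimension at least $\alpha$. We prove that $\dim f(A\times B)\ge\min\{2\alpha-\frac5{12},1\}$, and that $f(A\times B)$ has positive Lebesgue measure when $\alpha>17/24$. The best previous threshold was $3/4$, and the dimension bound improves the best previous one for $5/8<\alpha<3/4$. For sets with equal Hausdorff and packing dimension, we obtain the bound $\min\{2\alpha-\frac13,1\}$ and the threshold $2/3$.

## 1. Introduction

Write $\dim$ for Hausdorff dimension. For a smooth function $f(x,y)$ put
$$K_f=\partial_x\partial_y\log|f_x/f_y|.$$
We call $f$ *nondegenerate* at a point if $f_x$, $f_y$ and $K_f$ are nonzero there.

An analytic function on a connected open neighbourhood of $[0,1]^2$ is a *special form* if it can be written locally as $h(a(x)+b(y))$ away from $\{f_xf_y=0\}$. Otherwise we call it *nonspecial*. It is nonspecial exactly when it is nondegenerate somewhere [RZ, Lemma 4.1].

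### Previous results

Let $f$ be nonspecial, and let $A,B\subset[0,1]$ be Borel sets of dimension at least $\alpha\in(0,1)$.

- Raz and Zahl [RZ] proved that $\dim f(A\times B)\ge\alpha+\varepsilon(\alpha)$ for an unspecified $\varepsilon(\alpha)>0$. They also proved discretised versions.
- Demeter and O'Regan [DO] obtained the bound $\frac23(\dim A+\dim B)$ for $f=x(x+y)$, when both dimensions are at most $2/3$.
- M.-Q. Pham [P] obtained $\min\{\dim A+\dim B-\frac23,1\}$ for all nonspecial $f$, and positive measure when $\dim A+\dim B>5/3$.

The best general result I know is due to Li, Pham, Pham and Shen [LPPS]:
$$\dim f(A\times B)\ge\begin{cases}4\alpha/3,&0<\alpha\le2/3,\\ 2\alpha-\alpha^2,&2/3\le\alpha\le1/\sqrt2,\\ 2\alpha-1/2,&1/\sqrt2\le\alpha\le3/4.\end{cases}\tag{1.1}$$
They obtain positive measure for $\alpha>3/4$, and absolute continuity of image measures when the Frostman exponents sum to more than $3/2$. For finite sets, Solymosi and Zahl [SZ] proved expansion with exponent $3/2$.

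### New results

Define
$$\theta(\alpha)=\min\Big\{\frac1{24},\frac{1-\alpha}6\Big\},\qquad \Phi(\alpha,\beta)=\alpha+\beta-\frac12+\theta(\alpha)+\theta(\beta).$$
The function $\Phi$ is continuous and increasing in each variable. It equals $\alpha+\beta-\frac5{12}$ when $\alpha,\beta\le3/4$.

**Theorem 1.** Let $f$ be nonspecial, and let $A,B\subset[0,1]$ be Borel sets with $\dim A\ge\alpha>0$ and $\dim B\ge\beta>0$. Then
$$\dim f(A\times B)\ge\min\{\Phi(\alpha,\beta),1\}.$$
If $\Phi(\alpha,\beta)>1$, and in particular if $\alpha,\beta>17/24$, then $f(A\times B)$ has positive Lebesgue measure.

For $\alpha=\beta$ this is strictly stronger than (1.1) throughout $5/8<\alpha<3/4$. At $\alpha=2/3$ it gives $11/12$ in place of $8/9$.

**Theorem 2.** Suppose in addition that $A$ and $B$ have packing dimensions $\alpha$ and $\beta$. Then
$$\dim f(A\times B)\ge\min\{\alpha+\beta-\tfrac13,1\},$$
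and $f(A\times B)$ has positive measure if $\alpha+\beta>4/3$.

For $\alpha=\beta$ this exceeds (1.1) throughout $1/2<\alpha<3/4$. It reaches the Solymosi–Zahl exponent $3/2$ at $\alpha=2/3$.

Theorem 1 follows from an $L^2$ estimate. Call a measure $\mu$ *$\alpha$-Frostman* if $\mu(I)\le|I|^\alpha$ for all intervals $I$.

**Theorem 3.** Let $f$ be smooth near a compact rectangle and nondegenerate on it. Let $\mu$ be $\alpha$-Frostman and $\nu$ be $\beta$-Frostman, where $0<\alpha,\beta\le1$, with $\mu\times\nu$ supported in the rectangle. Put $m=f_*(\mu\times\nu)$. Then for all $R\ge1$ and $\varepsilon>0$,
$$\int_{R\le|t|\le2R}|\widehat m(t)|^2\,dt\le C_{f,\alpha,\beta,\varepsilon}\,R^{1-\Phi(\alpha,\beta)+\varepsilon}.$$

Section 5 also gives a discretised version. I do not claim that the exponents $\Phi$ and $\alpha+\beta-\frac13$ are sharp. For general sets I do not improve (1.1) when $\alpha\le5/8$.

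### Method and credit

We test $m$ against a function $g$ of frequency $1/\delta$, and decompose into wave packets of length $\delta^{1/2}$, as Christ [C] does for related trilinear forms. Each packet of $\mu$ interacts only with the packets of $g$ on a certain curve in phase space. A two-ends Furstenberg inequality bounds the number of these interactions. Combining wave packets with such inequalities is an idea of Wang and Wu [WW].

When a curve carries many packets, we also use cancellation among them. This is available because $f$ is a special form up to $O(\delta)$ on squares of side $\delta^{1/3}$. This localisation was motivated by the proximity method of [SZ]. We extract the cancellation by the classical bilinear $L^2$ argument for the parabola, in a weighted form in the spirit of [CIW].

The only deep external input is Theorem F below.

**Notation.** Dyadic intervals are half-open, and $\varepsilon>0$ is arbitrarily small. We write $X\lessapprox Y$ for $X\le C_\varepsilon\delta^{-C\varepsilon}Y$, where $C$ is independent of $\varepsilon$. In the incidence statements the scale is called $\Delta$ instead of $\delta$.

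## 2. A two-ends inequality for curves

A set $X$ in a metric space is an *$(h,s,H)$-set* if $|X\cap B(x,u)|_h\le Hu^s|X|_h$ for all $x$ and all $h\le u\le1$. Here $|\cdot|_h$ is the $h$-covering number. A family $\mathcal F\subset C^2([-2,2])$ is *$T$-transversal* if
$$\inf_z\big(|F(z)-G(z)|+|F'(z)-G'(z)|\big)\ge T^{-1}\|F-G\|_{C^2}\qquad(F,G\in\mathcal F).$$
The following is the case $t=1$ of [OPY, Theorem 1.11], which extends the theorem of Ren and Wang [RW] to curves.

**Theorem F (Orponen–Pyörälä–Yi).** Given $s\in(0,1]$ and $T,\varepsilon>0$, there is $\eta>0$ such that the following holds for all small dyadic $h$. Let $\mathcal F$ be a nonempty $T$-transversal $(h,1,h^{-\eta})$-set in the unit ball of $C^2([-2,2])$. For each $F\in\mathcal F$, let $\mathcal P(F)$ be an $(h,s,h^{-\eta})$-set of at least $M\ge1$ dyadic $h$-squares in $[-1,1]^2$, each meeting the graph of $F$. Then $\#\bigcup_F\mathcal P(F)\ge h^{\varepsilon-(1+s)/2}M$.

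We deduce a weighted two-ends inequality. Inequalities of this kind appear in [WW] for lines and in [TE] for transversal families. We prove the exact form that we need.

### Setup

A *phase* is a smooth function $\phi$ on $[0,1]\times[-2,2]$ with
$$C_0^{-1}\le|\phi_{xz}|\le C_0,\qquad|\phi_{xzz}|\le C_0.$$
Constants in this section depend on $\phi$ only through $C_0$. A phase is *normalised* if $\phi(x,0)=\phi(0,z)=0$.

A point $P=(x,p)\in[0,1)\times\mathbb R$ defines the curve $\gamma_P(z)=p+\phi(x,z)$. A *weight* $w$ is a finitely supported measure on such points, with masses $w_P$ and total mass $\|w\|$. Given sets $Y_P\subset[0,1)$ for $P$ in its support, put
$$\mathcal U_h=\bigcup_P\{(z,q):z\in Y_P,\ |q-\gamma_P(z)|\le h\}.$$
Considering vertical slices shows that $|\mathcal U_{Ch}|\le C|\mathcal U_h|$ for $C\ge1$.

For dyadic intervals $I=[x_0,x_0+a)$ and $J=[z_0,z_0+b)$ in $[0,1)$, the *$(I,J)$-rescaling* is
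$$\tilde x=\frac{x-x_0}a,\quad\tilde z=\frac{z-z_0}b,\quad\tilde p=\frac{\gamma_P(z_0)}{ab},\quad\tilde q=\frac{q-\phi(x_0,z)+\phi(x_0,z_0)}{ab},$$
$$\tilde\phi(\tilde x,\tilde z)=\frac{\phi(x,z)-\phi(x,z_0)-\phi(x_0,z)+\phi(x_0,z_0)}{ab}.$$
The new phase is normalised and has the same constant $C_0$. We have $\tilde q-\tilde p-\tilde\phi=(q-\gamma_P(z))/(ab)$, and areas in the $(z,q)$-plane are divided by $ab^2$.

**Lemma 2.1.** Let $X\subset\mathbb R^d$ be finite, let $h\le1$ be dyadic, and let $s>0$. There is $X'\subset X$ with at most $2(u/h)^s$ points in each dyadic cube of side $u\in[h,1]$, and a cover of $X$ by disjoint dyadic cubes $R$ with sides in $[h,1]$, such that
$$\sum_R\operatorname{side}(R)^s\le h^s\#X'.$$

*Proof.* Take a maximal subset with at most $\lceil(u/h)^s\rceil$ points in each such cube. Every point of $X$ lies in a cube where equality holds. Use the maximal cubes with this property. ∎

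**Lemma 2.2.** Given $s_1,\dots,s_k\in(0,1]$ and $\varepsilon>0$, there is $\eta>0$ such that the following holds for small $\Delta$. Let $\phi$ be normalised, and let $1=h_0\ge\dots\ge h_k\ge\Delta$ be dyadic. Suppose that:

- $w(R)\le\operatorname{side}(R)$ for all dyadic squares $R$ with side in $[h_k,1]$;
- each $Y_P$ is a union of dyadic $h_k$-intervals, and $\pi_P(Y_P)\ge\Delta^\eta$ for a probability measure $\pi_P$ on $[0,1)$;
- $\pi_P(J')\le\Delta^{-\eta}(|J'|/|J|)^{s_j}\pi_P(J)$ whenever $J'\subset J$ are dyadic, $|J|=h_{j-1}$ and $|J'|\ge h_j$.

Then
$$|\mathcal U_{h_k}|\ge\Delta^\varepsilon\,\Pi_k\|w\|,\qquad\text{where }\ \Pi_k=\prod_{j=1}^k(h_j/h_{j-1})^{3(1-s_j)/2}.$$

*Proof.* **The case $k=1$.** Write $h=h_1$ and $s=s_1$. The sets $\mathcal U_h$ arising from different unit squares of parameters have bounded overlap. So we may assume that $w$ is nonzero and supported in $[0,1)^2$, whence $\|w\|\le1$. If $h\ge\Delta^{\varepsilon/4}$, the trivial bound $|\mathcal U_h|\ge h^2$ suffices. Assume $h<\Delta^{\varepsilon/4}$.

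Apply Lemma 2.1 with exponent $1$ to the support of $w$. It gives a set $X'$ with $\|w\|\le h\#X'\le2$. Take $N=\lceil1/(h\#X')\rceil\le3/\|w\|$ translates of $X'$ in the $p$-direction, by independent uniform elements of $h\mathbb Z\cap[0,1)$.

Each translate puts at most $4u/h$ points in a given dyadic $u$-square, and the expected total is at most $3u/h$. By the exponential moment bound and a union bound, some choice puts $O((u/h)\log(1/h))$ points in every such square. There are at least $1/h$ points counted with multiplicity. Hence the union of the translates is an $(h,1,C\log^2(1/h))$-set.

For every $z$ we have
$$|\gamma_P(z)-\gamma_{P'}(z)|+|\gamma_P'(z)-\gamma_{P'}'(z)|\sim|P-P'|\sim\|\gamma_P-\gamma_{P'}\|_{C^2}.$$
So, after division by a constant, these curves form a family to which Theorem F applies.

Apply Lemma 2.1 with exponent $s$ to the left endpoints of the intervals of $Y_P$. By the hypotheses on $\pi_P$, it selects at least $\Delta^{2\eta}h^{-s}$ intervals, and these form an $(h,s,C\Delta^{-2\eta})$-set. Above each selected interval choose a square meeting the curve. If $\eta$ is small enough, Theorem F gives
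$$N|\mathcal U_h|\gtrsim h^2\cdot h^{\varepsilon/4-(1+s)/2}\cdot\Delta^{2\eta}h^{-s}.$$
This proves the case $k=1$.

**The inductive step.** Put $b=h_{k-1}$ and $h=h_k/b$. Call a dyadic $b$-interval $J$ *good for $P$* if
$$\pi_P(Y_P\cap J)\ge\tfrac12\Delta^\eta\pi_P(J)>0.$$
The good intervals have total $\pi_P$-measure at least $\frac12\Delta^\eta$.

For each $J$, apply the $([0,1),J)$-rescaling to those $P$ for which $J$ is good. Lemma 2.1, with scale $h$ and exponent $1$, gives a subset of the rescaled parameters and a cover $\mathcal R_J$. Give each point of the subset mass $h/2$ and apply the case $k=1$, using $\pi_P$ conditioned on $J$. Summing over $J$ gives
$$|\mathcal U_{h_k}|\gtrsim\Delta^{\varepsilon/3}h^{3(1-s_k)/2}\;b^2\sum_J\sum_{R\in\mathcal R_J}\operatorname{side}(R).\tag{2.1}$$

For dyadic $u\in[h,1]$, let $Y_P'$ be the union of those good $J$ for which the rescaled $P$ lies in a square of $\mathcal R_J$ of side $u$. By pigeonholing, there are a value of $u$ and a restriction $w'$ of $w$ such that $\|w'\|\gtrsim\|w\|/\log(1/\Delta)$ and $\pi_P(Y_P')\ge\Delta^{2\eta}$ on the support of $w'$.

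For a dyadic $u$-interval $I$, let $\mathcal U'_I$ be the union of the sets $\{z\in Y'_P,\ |q-\gamma_P(z)|\le ub\}$ over those $P$ in this support with $x\in I$. Curves belonging to one square $R\in\mathcal R_J$ of side $u$ stay within $O(ub)$ of each other over $J$. Also, $R$ lies above exactly one $I$. Therefore
$$\sum_I|\mathcal U'_I|\lesssim b^2\sum_J\sum_{R\in\mathcal R_J}\operatorname{side}(R).\tag{2.2}$$

Apply the $(I,[0,1))$-rescaling. Since $ub\ge h_k$, the weight $w'/u$ satisfies the hypotheses for the scales $h_0,\dots,h_{k-1}$. By induction,
$$|\mathcal U_I'|\ge\Delta^{\varepsilon/3}\Pi_{k-1}\,w'(I\times\mathbb R).$$
Combining this with (2.1) and (2.2) completes the proof. ∎

Call $w$ an *$(\alpha,H)$-weight at scale $\Delta$* if
$$w\{P:x\in I,\ \gamma_P(z_0)\in W\}\le H|I|^\alpha|W|^{1-\alpha}\tag{2.3}$$
for all $z_0\in[0,1]$ and all intervals $I,W$ with $\Delta\le|W|\le|I|\le1$.

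**Proposition 2.3.** Let $\varepsilon>0$, and let $\Delta$ be small and dyadic. To every nonempty union $Y\subset[0,1)$ of dyadic $\Delta$-intervals one can assign a dyadic interval $\tau(Y)$, with
$$\Delta\le|\tau(Y)|\le1,\qquad|Y\cap\tau(Y)|\ge\Delta^\varepsilon|Y|,$$
so that the following holds. For every $(\alpha,H)$-weight at scale $\Delta$, with $0<\alpha\le1$, and every choice of such sets $Y_P$,
$$\sum_Pw_P\,|\tau(Y_P)|^{\alpha-1/2}\,|Y_P|^{3/2}\le\Delta^{-\varepsilon}H\,|\mathcal U_\Delta|.$$

*Proof.* It suffices to prove this with constant multiples of $\varepsilon$ in the exponents. Fix $k\ge1/\varepsilon$ and a large constant $T$. Choose dyadic scales from $1$ to $\Delta$ with consecutive ratios between $2^T$ and $2^{2T}$.

Pigeonholing from the finest scale upwards gives $Y'\subset Y$ in which, at each chosen scale, all intervals meeting $Y'$ have the same number of children meeting $Y'$. Each level costs a factor of at most $4T+2$. So $|Y'|\ge\Delta^\varepsilon|Y|$ if $T=T(\varepsilon)$ is large.

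Let $\pi$ be normalised Lebesgue measure on $Y'$, and let $M(u)$ be the largest $\pi$-measure of a dyadic $u$-interval. Every dyadic $u$-interval meeting $Y'$ has measure at least $2^{-2T}M(u)$.

For $1\le j\le k$, put $s_j=j/k$ and let $\Delta_{j-1}$ maximise $M(u)u^{-s_j}$ over dyadic $u\in[\Delta,1]$. Put $\Delta_k=\Delta$. Since the exponents increase, $\Delta_0\ge\dots\ge\Delta_k$. Maximality gives
$$\pi(J')\le2^{2T}(|J'|/|J|)^{s_j}\pi(J)\qquad(J'\subset J,\ |J|=\Delta_{j-1},\ |J'|\ge\Delta).\tag{2.4}$$
It also gives
$$M(\Delta_0)\ge\Delta_0^{1/k},\qquad M(\Delta_j)\ge M(\Delta_{j-1})(\Delta_j/\Delta_{j-1})^{s_j+1/k}.$$
For $j=k$, the last inequality follows instead from pigeonholing. Multiplying these inequalities and using $M(\Delta)=\Delta/|Y'|$, we get
$$\prod_j(\Delta_j/\Delta_{j-1})^{1-s_j}\ge\Delta^{2\varepsilon}|Y|/\Delta_0.\tag{2.5}$$
Let $\tau(Y)$ be a $\Delta_0$-interval of measure $M(\Delta_0)$. Then $|Y\cap\tau(Y)|\ge\Delta^{2\varepsilon}|Y|$.

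Now group the points $P$ by the sequence $(\Delta_j)$ of $Y_P$. There are $O(\log^k(1/\Delta))$ groups. Within one group, consider those $P$ with a given $\tau(Y_P)=\tau$, and put $\ell=|\tau|$.

Apply the $([0,1),\tau)$-rescaling. By (2.3), a square of side $u\in[\Delta/\ell,1]$ then has weight at most $H\ell^{1-\alpha}u$. By (2.4), Lemma 2.2 applies to $w/(H\ell^{1-\alpha})$ with $h_j=\Delta_j/\ell$. Together with (2.5) it gives
$$|\mathcal U_\Delta\cap(\tau\times\mathbb R)|\ge\Delta^{4\varepsilon}\ell^2\sum_P\frac{w_P}{H\ell^{1-\alpha}}\Big(\frac{|Y_P|}\ell\Big)^{3/2},$$
where the sum is over the points under consideration. Sum over $\tau$ and then over the groups. ∎

## 3. Wave packets

We work in the setting of Theorem 3. Cut the rectangle into finitely many small rectangles, and make affine changes of $x$, $y$ and $f$. We may then assume that:

- $\mu$ and $\nu$ are supported in $[\frac14,\frac34]$;
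- on $[-30,30]^2$, the function $f$ is nondegenerate and $C^1$-close to $(x+y+3)/8$.

In particular, $f(x,y)=z$ has a smooth solution $y=y(x,z)$ on $[0,1]\times[-2,2]$. Put
$$\kappa_1=\partial_x\log\frac{f_x}{f_y},\qquad\kappa_2=\partial_y\log\frac{f_y}{f_x},\qquad\kappa_3=-\frac{f_{xy}}{f_xf_y},$$
and let $\phi(x,z)=-\log f_x(x,y(x,z))$. The chain rule gives
$$\phi_x=-\kappa_1,\qquad\phi_z=\kappa_3,\qquad\phi_{xz}=-K_f/f_y\ne0.\tag{3.1}$$
Thus $\phi$ is a phase.

Let $\delta$ be a small power of $1/64$, and put
$$\rho=\delta^{1/2},\qquad r=\delta^{1/3}=\rho^{2/3}.$$
An error is *negligible* if it is $O(\delta^{50})$.

Fix a real $\varphi\in C_c^\infty(-1,1)$ with $\sum_n\varphi(x-n)^2=1$. For $P=(x_P,\xi_P)\in(\rho\mathbb Z)^2$, let
$$e_P(x)=(2\pi\rho)^{-1/2}\varphi\Big(\frac{x-x_P}\rho\Big)e^{i\xi_Px/\delta}.$$
By Fourier series these functions form a Parseval frame. In particular, $\|\sum a_Pe_P\|_2^2\le\sum|a_P|^2$ for arbitrary coefficients. We index packets in $y$ by $L=(y_L,\eta_L)$, and packets in $z$ by $Z=(z_Z,\zeta_Z)$.

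Let $g$ be a Schwartz function with $\|g\|_2\lesssim1$ and spectrum in $[\delta^{-1},128\delta^{-1}]$. Define
$$a_P=\delta^{(1-\alpha)/2}\int\overline{e_P}\,d\mu,\qquad b_L=\delta^{(1-\beta)/2}\int\overline{e_L}\,d\nu,\qquad c_Z=\int g\,\overline{e_Z},$$
$$T(P,L,Z)=\iint e_P(x)e_L(y)\overline{e_Z(f(x,y))}\,dx\,dy.$$
The integral $T$ vanishes unless $|f(x_P,y_L)-z_Z|\le C\rho$. On a $\rho$-square, $f$ differs from its linearisation by $O(\delta)$. So for $\zeta_Z\sim1$, integration by parts gives
$$|T(P,L,Z)|\lesssim_N\rho^{1/2}\big(1+\rho^{-1}|(\xi_P,\eta_L)-\zeta_Z\nabla f(x_P,y_L)|\big)^{-N}.\tag{3.2}$$

The spectrum of $g$ allows us to discard all $Z$ except those with $\zeta_Z\sim1$. Then (3.2) allows the same for $P$ and $L$. Up to a negligible error,
$$\int\bar g\,dm=\delta^{(\alpha+\beta)/2-1}\Lambda,\qquad\Lambda=\sum_{P,L,Z}a_Pb_L\overline{c_Z}\,T(P,L,Z).\tag{3.3}$$
Here and below, all positions lie in $[0,1)$ and all frequencies $\xi_P,\eta_L,\zeta_Z$ lie in a fixed compact subinterval of $(0,\infty)$.

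Put $w_P=|a_P|^2$. When applying Section 2, we identify $P$ with $(x_P,\log\xi_P)$, so that
$$\gamma_P(z)=\log\xi_P+\phi(x_P,z).$$

**Lemma 3.1.** We have $\|w\|\lesssim1$. Moreover, $w$ is an $(\alpha,O(1))$-weight at scale $\rho$, for any phase.

*Proof.* Fix $x_0\in\rho\mathbb Z$ and let $I_0=[x_0-\rho,x_0+\rho]$. Let $W$ be an interval of length $h\ge\rho$, and put $N=\lceil h/\rho\rceil$. Majorising the sum by a Fejér mean gives
$$\sum_{\xi\in W}|a_{(x_0,\xi)}|^2\lesssim\frac{\delta^{1-\alpha}}\rho\iint_{I_0^2}\frac{N\,d\mu(x)\,d\mu(x')}{(1+N|x-x'|/\rho)^2}\lesssim h^{1-\alpha}\mu(I_0).$$
The last step uses the Frostman condition and $\rho/N\sim\delta/h$. For fixed $x_0$, the condition in (2.3) confines $\xi_P$ to an interval of length $O(|W|)$. Summing over $x_0$ proves both claims. ∎

## 4. Proof of Theorem 3

We will show that
$$|\Lambda|\lessapprox\rho^{1/2}\delta^{(\theta(\alpha)+\theta(\beta))/2}.\tag{4.1}$$
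By (3.3) this gives $|\int\bar g\,dm|^2\lessapprox\delta^{\Phi-1}$. Theorem 3 follows by duality, since $|\widehat m|$ is even.

Discard coefficients with $|c_Z|\le\delta^{100}$, and split the rest into $O(\log(1/\delta))$ dyadic classes. We may thus assume that $Z$ ranges over a set $\mathcal Z$ with
$$|c_Z|^2\sim\omega,\qquad\omega\,\#\mathcal Z\lesssim1.$$

### Step 1. Straightening $f$ on $r$-squares

Let $S=I\times J$ be a dyadic $r$-square in $[0,1)^2$ with centre $(x_I,y_J)$, and put $z_S=f(x_I,y_J)$. Evaluating all coefficients at the centre, define
$$\begin{aligned}F_1(x)&=f_x\big[(x-x_I)+\tfrac12\kappa_1(x-x_I)^2\big],\\F_2(y)&=f_y\big[(y-y_J)+\tfrac12\kappa_2(y-y_J)^2\big],\\F_3(z)&=(z-z_S)+\tfrac12\kappa_3(z-z_S)^2.\end{aligned}$$
Then $E=F_3\circ f-F_1-F_2$ vanishes at the centre, together with its first and second derivatives. By (3.1), when $|x-x_I|,|z-z_S|\lesssim r$,
$$\log F_3'(z)-\log F_1'(x)=\phi(x,z)+O(r^2).\tag{4.2}$$

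For a set $\mathcal B$ of packets with $x_P\in I$, put
$$u_{\mathcal B}=\sum_{P\in\mathcal B}a_Pe_P,\qquad U_S[\mathcal B](t)=\int u_{\mathcal B}(x)e^{-itF_1(x)}dx.$$
Write $U_S$ when $\mathcal B$ consists of all packets over $I$. Define $V_S$ in the same way from $b_L$ and $F_2$.

For $\mathcal Z'\subset\mathcal Z$, let $\mathcal Z'_S=\{Z\in\mathcal Z':|z_Z-z_S|\le C_1r\}$, with $C_1$ a large constant. Put
$$G_S[\mathcal Z'](t)=\int\sum_{Z\in\mathcal Z'_S}c_Ze_Z(z)\,e^{-itF_3(z)}dz.$$

Integration by parts gives
$$\Big|\int e_Pe^{-itF_1}\Big|\lesssim_N\rho^{1/2}\big(1+\rho^{-1}|\delta tF_1'(x_P)-\xi_P|\big)^{-N},\tag{4.3}$$
and likewise for $F_2$ and $F_3$. Hence all these transforms may be restricted, with negligible error, to an interval $\mathcal T=[C^{-1}\delta^{-1},C\delta^{-1}]$.

Each $F_j$ is a local change of variable with derivative comparable to $1$. By Fourier inversion, the contribution of $S$ to $\Lambda$ is the integral of $U_S(t_1)V_S(t_2)\overline{G_S[\mathcal Z](t_3)}$ against the kernel
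$$\iint\chi_S(x,y)\,e^{i(t_1-t_3)F_1(x)+i(t_2-t_3)F_2(y)}\,e^{-it_3E(x,y)}\,dx\,dy.$$
Here $\chi_S$ is a smooth bump at scale $r$ which includes the Jacobian factors.

For $t_3\in\mathcal T$ we have $|t_3|\lesssim r^{-3}$, so $e^{-it_3E}$ is also smooth at scale $r$. The kernel is therefore $O(k(t_1-t_3)k(t_2-t_3))$, where $k(t)=r(1+r|t|)^{-N}$ and $N=N(\varepsilon)$ is large.

Put $G_S^*[\mathcal Z']=k*|G_S[\mathcal Z']|$. By Cauchy–Schwarz, up to a negligible error,
$$|\Lambda|\lesssim(Q_1Q_2)^{1/2},\qquad Q_1=\sum_S\int_{\mathcal T}|U_S|^2G_S^*[\mathcal Z],\qquad Q_2=\sum_S\int_{\mathcal T}|V_S|^2G_S^*[\mathcal Z].$$
The roles of $x$ and $y$ are symmetric, so it suffices to prove
$$Q_1\lessapprox\rho^{1/2}\delta^{\theta(\alpha)}.\tag{4.4}$$

The function $G_S^*$ is subadditive under disjoint unions. For fixed $I$, each $Z$ belongs to $\mathcal Z_S$ for $O(1)$ intervals $J$. The triangle inequality and Plancherel's theorem therefore give
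$$\sum_J\|G_S^*[\mathcal Z']\|_\infty\lesssim(\rho\omega)^{1/2}\#\mathcal Z',\qquad\sum_J\|G_S^*[\mathcal Z']\|_2^2\lesssim\omega\,\#\mathcal Z'.\tag{4.5}$$

Say that $P$ *touches* $Z$ if
$$|\gamma_P(z_Z)-\log\zeta_Z|\le\rho^{1-\varepsilon}.$$
Note that $r^2\le\rho$ and that $k$ has width $r^{-1}\le\rho^{-1}$. So by (4.2) and (4.3), if $P$ does not touch $Z$, then $|U_S[\{P\}]|\,G_S^*[\{Z\}]$ is bounded by an arbitrarily high power of $\delta$, once $N$ is large. There are only polynomially many packets, so all such interactions are negligible.

### Step 2. Counting interactions

Let
$$\mathcal Z(P)=\{Z\in\mathcal Z:|\gamma_P(z_Z)-\log\zeta_Z|\le\rho^{1-2\varepsilon}\},$$
and let $Y_P^0$ be the union of the intervals $[z_Z,z_Z+\rho)$ over $Z\in\mathcal Z(P)$.

Using Proposition 2.3 at scale $\rho$, define $\tau_P^i=\tau(Y_P^i)$ and $Y_P^{i+1}=Y_P^i\setminus\tau_P^i$ until nothing remains. This takes $O(\rho^{-\varepsilon}\log(1/\rho))$ steps. It partitions $\mathcal Z(P)$ into the sets
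$$\mathcal Z_P^i=\{Z\in\mathcal Z(P):z_Z\in Y_P^i\cap\tau_P^i\}.$$
Put $n_P^i=\#\mathcal Z_P^i$ and $\ell_P^i=|\tau_P^i|$. Then
$$n_P^i\lessapprox\min\{|Y_P^i|,\ell_P^i\}/\rho.$$

For each $i$, the set $\mathcal U_\rho$ formed from the $Y_P^i$ has area $\lessapprox\rho^2\#\mathcal Z$. Proposition 2.3 and Lemma 3.1 give
$$\sum_P\sum_iw_P\,(\ell_P^i)^{\alpha-1/2}(n_P^i)^{3/2}\lessapprox\rho^{1/2}\#\mathcal Z\lesssim\rho^{1/2}/\omega.\tag{4.6}$$

### Step 3. A bilinear estimate

Fix $I$. Take the Whitney decomposition of $I\times I$ into products $I'\times I''$ of dyadic intervals of equal length $d\in[4\rho,r]$. In each pair the distance between $I'$ and $I''$ is $O(d)$, and it is at least $d$ unless $d=4\rho$. Each $I'$ has $O(1)$ partners. Put $\lambda=4\rho/d\le1$.

Let $\mathcal B'$ and $\mathcal B''$ be sets of packets over $I'$ and $I''$. Define
$$Q(\mathcal B',\mathcal B'',\mathcal Z')=\sum_J\int_{\mathcal T}\big|U_S[\mathcal B']\,U_S[\mathcal B'']\big|\,G_S^*[\mathcal Z'].$$
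For a length $\ell$, write $\bar\ell=\max\{\ell,r\}$.

**Lemma 4.1.** Suppose that $\mathcal Z'$ has at most $n$ elements, all with positions in one interval of length $\ell\le1$. Then
$$Q(\mathcal B',\mathcal B'',\mathcal Z')\lesssim\omega^{1/2}\big(w(\mathcal B')+w(\mathcal B'')\big)\min\Big\{\rho^{1/2}n,\ \rho^{1/6}\min(\lambda,\bar\ell/\lambda)^{1/2}n^{1/2}\Big\}.$$

*Proof.* Plancherel's theorem gives $\|U_S[\mathcal B]\|_2^2\lesssim w(\mathcal B)$. With the first inequality in (4.5), this proves the first bound.

By Cauchy–Schwarz and the second inequality in (4.5), it remains to show that
$$\sum_{J:\,\mathcal Z'_S\neq\emptyset}\int_{\mathcal T}\big|U_S[\mathcal B']U_S[\mathcal B'']\big|^2\lesssim\rho^{1/3}\min(\lambda,\bar\ell/\lambda)\,w(\mathcal B')w(\mathcal B'').\tag{4.7}$$

There are $O(\bar\ell/r)$ terms, and $\|U_S[\mathcal B']\|_\infty^2\lesssim d\,w(\mathcal B')$. So the left side is $\lesssim(d\bar\ell/r)\,w(\mathcal B')w(\mathcal B'')$. Since $d\bar\ell/r\sim\rho^{1/3}\bar\ell/\lambda$, this gives one of the two bounds in (4.7). It also settles the case $d=4\rho$, where $\lambda=1$.

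If $d>4\rho$, the supports of $u_{\mathcal B'}$ and $u_{\mathcal B''}$ are at distance at least $d/2$. Set
$$H(\xi,\eta)=\iint u_{\mathcal B'}(x_I+X)\,u_{\mathcal B''}(x_I+X')\,e^{-i\xi(X+X')-i\eta(X^2+X'^2)/2}\,dX\,dX'.$$
The map $(X,X')\mapsto(X+X',(X^2+X'^2)/2)$ is injective on the support of the integrand, with Jacobian at least $d/2$ in absolute value. Hence
$$\|H\|_2^2\lesssim d^{-1}w(\mathcal B')w(\mathcal B'').$$

With $\xi=tf_x(x_I,y_J)$, the product $U_S[\mathcal B'](t)\,U_S[\mathcal B''](t)$ equals $H(\xi,\xi\kappa_1(x_I,y_J))$. Since $\partial_y\kappa_1=K_f\ne0$, for fixed $\xi\sim\delta^{-1}$ the numbers $\xi\kappa_1(x_I,y_J)$ are separated by $\gtrsim r/\delta=r^{-2}$.

The function $H(\xi,\cdot)$ has spectrum in $[-Cr^2,Cr^2]$. The Plancherel–Pólya sampling inequality gives
$$\sum_J|H(\xi,\xi\kappa_1(x_I,y_J))|^2\lesssim r^2\int|H(\xi,\eta)|^2d\eta.$$
Integrate in $\xi$ and use $r^2/d\sim\rho^{1/3}\lambda$. This proves (4.7). ∎

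### Step 4. Summing the bilinear estimate

We claim that, up to a negligible error,
$$Q_1\lessapprox\omega^{1/2}\sum_P\sum_iw_P\min\Big\{\rho^{1/2}n_P^i,\ \rho^{1/6}(\bar\ell_P^i)^{1/4}(n_P^i)^{1/2}\Big\}.\tag{4.8}$$

Expand $|U_S|^2$ using the Whitney decomposition. There are $O(\log(1/\rho))$ values of $d$, so fix one. Split $\mathcal Z$ into sets $\mathcal Z^\sigma$ according to the dyadic $\lambda$-interval $\sigma$ containing $z_Z$.

Fix $\sigma$, a point $z_\sigma\in\sigma$, and a Whitney pair $I',I''$. Partition the packets over each of $I'$ and $I''$ into *bundles*, according to the dyadic $\rho$-interval containing $\gamma_P(z_\sigma)$. For $P,P'$ over $I'\cup I''$ and $z\in\sigma$,
$$\gamma_P(z)-\gamma_{P'}(z)=\gamma_P(z_\sigma)-\gamma_{P'}(z_\sigma)+O(\rho),\tag{4.9}$$
because $\phi_{xz}$ is bounded and $d\lambda=4\rho$.

We must sum $Q(\mathcal B',\mathcal B'',\mathcal Z^\sigma)$ over pairs of bundles. Up to a negligible error, we may replace $\mathcal Z^\sigma$ by the subset $\mathcal Z'$ of packets touched both by a member of $\mathcal B'$ and by a member of $\mathcal B''$. Equation (4.9) has two consequences:

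- each bundle has $O(\rho^{-\varepsilon})$ partners for which $\mathcal Z'\ne\emptyset$;
- $\mathcal Z'\subset\mathcal Z(P)$ for every $P\in\mathcal B'\cup\mathcal B''$.

For any such $P$, split $\mathcal Z'$ into the sets $\mathcal Z'\cap\mathcal Z_P^i$ and apply Lemma 4.1 to each. With $n_{P,\sigma}^i=\#(\mathcal Z_P^i\cap\mathcal Z^\sigma)$, this gives
$$Q(\mathcal B',\mathcal B'',\mathcal Z')\lesssim\omega^{1/2}\big(w(\mathcal B')+w(\mathcal B'')\big)\,\mathcal E(P,\sigma),$$
where
$$\mathcal E(P,\sigma)=\sum_i\min\Big\{\rho^{1/2}n_{P,\sigma}^i,\ \rho^{1/6}\min(\lambda,\bar\ell_P^i/\lambda)^{1/2}(n_{P,\sigma}^i)^{1/2}\Big\}.$$
This holds for every $P\in\mathcal B'\cup\mathcal B''$, so we may average over $P$ with the weights $w_P$. Summing over bundles, Whitney pairs, $I$ and $\sigma$, we find that the contribution of $d$ is
$$\lessapprox\omega^{1/2}\sum_Pw_P\sum_\sigma\mathcal E(P,\sigma).$$

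The set $\mathcal Z_P^i$ meets at most $\max(1,\bar\ell_P^i/\lambda)$ of the sets $\mathcal Z^\sigma$. Moreover,
$$\min(\lambda,\bar\ell/\lambda)\max(1,\bar\ell/\lambda)\le\bar\ell^{\,1/2}.$$
Indeed, the left side is at most $\bar\ell$ when $\lambda\le\bar\ell$. Otherwise it is at most the geometric mean of $\lambda$ and $\bar\ell/\lambda$. Cauchy–Schwarz in $\sigma$ now proves (4.8).

### Step 5. Conclusion

Let $X$ be one of the minima in (4.8), with parameters $n$ and $\ell$. The first entry and the bound $n\lessapprox\ell/\rho$ give $X^4\lessapprox\rho\,\ell\,n^3$. If $\ell\ge r$, multiplying the squares of the two entries gives $X^4\le\rho\,(r\ell)^{1/2}n^3$. Thus in all cases
$$X^4\lessapprox\rho\,n^3\min\{\ell,(r\ell)^{1/2}\}\le\rho\,n^3\,\ell^{2\alpha-1}\delta^{4\theta(\alpha)}.$$
For $\alpha\le3/4$, the last inequality uses $\ell^{1/2}\le\ell^{2\alpha-1}$ and $r^{1/2}=\delta^{1/6}$. For $\alpha\ge3/4$, it uses that $\ell^{2\alpha-1}r^{2-2\alpha}$ is a weighted geometric mean of $\ell$ and $(r\ell)^{1/2}$.

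Insert this into (4.8). Since $\sum_{P,i}w_P\lessapprox1$, Cauchy–Schwarz and (4.6) give
$$Q_1\lessapprox\omega^{1/2}\rho^{1/4}\delta^{\theta(\alpha)}\Big(\sum_{P,i}w_P(\ell_P^i)^{\alpha-1/2}(n_P^i)^{3/2}\Big)^{1/2}\lessapprox\rho^{1/2}\delta^{\theta(\alpha)}.$$
This is (4.4), and Theorem 3 is proved. ∎

## 5. Theorem 1 and its discretised form

*Proof of Theorem 1.* Decrease $\alpha$ and $\beta$ by an arbitrarily small amount. Frostman's lemma then gives nonzero $\alpha$- and $\beta$-Frostman measures $\mu,\nu$, supported on compact subsets of $A,B$.

The function $(f_xf_y)^3K_f$ extends to a nonzero analytic function, and $f$ is nondegenerate off its zero set. All but finitely many vertical slices of that zero set in $[0,1]^2$ are finite. Since $\mu$ and $\nu$ have no atoms, the zero set is $(\mu\times\nu)$-null. We may therefore restrict to a compact rectangle of positive measure on which $f$ is nondegenerate.

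Theorem 3 gives $\int|\widehat m(t)|^2|t|^{s-1}dt<\infty$ for $0<s<\min\{\Phi,1\}$. So $m$ has finite $s$-energy, and $\dim f(A\times B)\ge s$. If $\Phi>1$, then $m$ has a nonzero $L^2$ density. Continuity of $\Phi$ completes the proof. ∎

**Corollary 5.1.** Let $f$ be smooth near $[0,1]^2$ and nondegenerate on it, and let $0<\alpha,\beta\le1$. Let $A,B\subset[0,1]$ be $\delta$-separated sets such that, for some $H\ge1$,
$$\#(A\cap J)\le H(|J|/\delta)^\alpha,\qquad\#(B\cap J)\le H(|J|/\delta)^\beta$$
for all intervals with $|J|\ge\delta$. Put $\gamma=\min\{\Phi(\alpha,\beta),1\}$. Then
$$\#\{(a,b,a',b')\in(A\times B)^2:|f(a,b)-f(a',b')|\le\delta\}\lesssim_\varepsilon H^4\delta^{\gamma-2\alpha-2\beta-\varepsilon}.$$
If also $\#A\ge\delta^{-\alpha}$ and $\#B\ge\delta^{-\beta}$, then $|f(A\times B)|_\delta\gtrsim_\varepsilon H^{-4}\delta^{-\gamma+\varepsilon}$.

*Proof.* Let $\mu$ be $cH^{-1}\delta^{\alpha-1}$ times Lebesgue measure on the $\delta$-neighbourhood of $A$ in $[0,1]$. Define $\nu$ similarly. These measures are Frostman for a small constant $c$. By Theorem 3,
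$$(m\times m)\{|z-z'|\le C\delta\}\lesssim\delta\int_{|t|\le1/\delta}|\widehat m|^2\lesssim\delta^{\gamma-\varepsilon}.$$
This is the first claim. The second follows by Cauchy–Schwarz. ∎

## 6. Proof of Theorem 2

Here we count incidences between the packets of $\mu$ and those of $\nu$. The next estimate uses a two-ends reduction on both sides, as in [DO]. Put
$$\iota=\max\Big\{\frac13,\frac{\alpha\beta}{\alpha+\beta}\Big\}.$$

**Proposition 6.1.** Let $\phi$ be smooth on $[-2,2]^2$ with $\phi_{xz}\ne0$. Let $w$ be an $(\alpha,1)$-weight for $\phi$. Let $w'$ be a $(\beta,1)$-weight on points $(z,q)$ for the transposed phase $(z,x)\mapsto-\phi(x,z)$. Suppose that both are weights at the dyadic scale $\Delta$ and have mass at most $1$. Then
$$(w\times w')\{|p+\phi(x,z)-q|\le\Delta\}\lessapprox\Delta^{1-\iota}.$$

*Proof.* View the incident pairs as a bipartite graph, whose edges are weighted by $w\times w'$. For dyadic $a,b\in[\Delta,1]$, say that a subgraph has *type $(a,b)$* if:

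- the neighbours of each $(z,q)$ lie above one dyadic $x$-interval of length $a$;
- the neighbours of each $(x,p)$ lie above one dyadic $z$-interval of length $b$.

Choose a subgraph and a type maximising $\mathcal I(ab)^{-\varepsilon}$, where $\mathcal I$ is the mass of the subgraph. The whole graph has mass at most $\Delta^{-2\varepsilon}\mathcal I$, so it suffices to bound $\mathcal I$. We may assume $\mathcal I\ge\Delta$.

By (2.3),
$$\mathcal I\lesssim\Delta\min\{(a/\Delta)^\alpha,(b/\Delta)^\beta\}\le\Delta\,(ab/\Delta^2)^{\alpha\beta/(\alpha+\beta)}.$$
This suffices if $ab\le\Delta^{1-2\varepsilon}$. Otherwise put $h=\Delta/(ab)\le\Delta^{2\varepsilon}$.

The subgraph splits into vertex-disjoint pieces over dyadic rectangles $I\times J$ of size $a\times b$. Apply the $(I,J)$-rescaling to each piece. Then $w$ becomes an $(\alpha,H)$-weight at scale $h$, with $H=ab^{1-\alpha}$. Each $h$-square has $w'$-mass at most $H'h$, with $H'=ba^{1-\beta}$.

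For dyadic $\omega\lesssim H'h$, let $Y_P$ be the union of the dyadic $h$-intervals above which the neighbours of $P$ have mass in $[\omega,2\omega)$. Values $\omega\le\Delta^{10}$ can be ignored. So for some $\omega$,
$$\frac{\mathcal I}{\log(1/\Delta)}\lesssim\frac\omega h\sum_Pw_P|Y_P|.\tag{6.1}$$
In each piece, the $O(h)$-ball about any point of $\mathcal U_h$ has $w'$-mass at least $\omega$. Hence the areas of the sets $\mathcal U_h$, summed over the pieces, total $O(h^2/\omega)$.

Use Proposition 2.3 at scale $h$ with parameter $\varepsilon^2/2$. Consider those $P$ with $|\tau(Y_P)|<\Delta^\varepsilon$. Their edges above $\tau(Y_P)$ form a subgraph of type $(a,b')$ with $b'\sim\Delta^\varepsilon b$. By maximality, this subgraph has mass $O(\Delta^{\varepsilon^2}\mathcal I)$. These $P$ therefore contribute $O(\Delta^{\varepsilon^2/2}\mathcal I)$ to (6.1), and we discard them.

For the remaining $P$, Proposition 2.3 gives $\sum_Pw_P|Y_P|^{3/2}\lessapprox Hh^2/\omega$. By (6.1) and Hölder's inequality,
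$$\mathcal I^3\lessapprox H^2h\omega\lesssim H^2H'h^2=\Delta^2a^{1-\beta}b^{1-2\alpha}.$$
By symmetry, also $\mathcal I^3\lessapprox\Delta^2a^{1-2\beta}b^{1-\alpha}$.

If $\min\{\alpha,\beta\}\le1/2$, one of these bounds is at most $\Delta^2$. Otherwise take their geometric mean with weights $\frac{2\beta-\alpha}{\alpha+\beta}$ and $\frac{2\alpha-\beta}{\alpha+\beta}$. Since $\Delta\le ab\le1$, this gives
$$\mathcal I^3\lessapprox\Delta^2(ab)^{1-3\alpha\beta/(\alpha+\beta)}\le\Delta^{3-3\iota}.\qquad∎$$

*Proof of Theorem 2.* A set of packing dimension $\alpha$ is covered by countably many closed sets of upper box dimension arbitrarily close to $\alpha$ or smaller. Decrease $\alpha,\beta$ slightly, choose Frostman measures, and restrict them to such sets. Then localise as in Sections 5 and 3.

We may thus assume that the support of $\mu\times\nu$ meets $O(\rho^{-\Sigma})$ dyadic $\rho$-squares for every $\rho$, with $\Sigma$ arbitrarily close to $\alpha+\beta$. Put
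$$\Psi=2(\alpha+\beta)-\Sigma-\iota.$$
We show that $m$ is absolutely continuous if $\Psi>1$, and that $m$ vanishes on Borel sets of dimension less than $\min\{\Psi,1\}$. This proves the theorem. Indeed, $\iota=1/3$ when $\alpha+\beta\le4/3$, while $\alpha+\beta-\iota\ge\frac34(\alpha+\beta)>1$ when $\alpha+\beta>4/3$.

For $z\in\rho\mathbb Z$, let $D(z)$ count the points $(x,y)\in(\rho\mathbb Z)^2$ within $2\rho$ of the support of $\mu\times\nu$ that satisfy $|f(x,y)-z|\le C\rho$. Then $\sum_zD(z)\lesssim\rho^{-\Sigma}$.

By (3.2), we need only consider triples in (3.3) with $|f(x_P,y_L)-z_Z|\le C\rho$ and
$$|(\xi_P,\eta_L)-\zeta_Z\nabla f(x_P,y_L)|\le\rho^{1-\varepsilon}.$$
Each pair $(P,L)$ occurs in $\lessapprox1$ such triples. Each $Z$ occurs in $\lessapprox D(z_Z)$ such triples with $a_Pb_L\neq0$. Moreover, each such pair satisfies
$$\big|\log\xi_P+\log(f_y/f_x)(x_P,y_L)-\log\eta_L\big|\lesssim\rho^{1-\varepsilon}.$$
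Apply Lemma 3.1 and Proposition 6.1 with the phase $\log(f_y/f_x)$. They bound the sum of $|a_Pb_L|^2$ over these pairs by $\lessapprox\rho^{1-\iota}$. Cauchy–Schwarz in (3.3) then gives, up to a negligible error,
$$\Big|\int\bar g\,dm\Big|^2\lessapprox\rho^{\Psi+\Sigma-2}\sum_{z\in\rho\mathbb Z}D(z)\int_{z-\rho}^{z+\rho}|g|^2.\tag{6.2}$$

Take a Littlewood–Paley decomposition
$$m=m_0+2\operatorname{Re}\sum_\delta m*\psi_\delta,$$
where $\delta$ runs over the powers of $1/64$. Here $m_0$ is smooth and integrable, $\psi_\delta=\delta^{-1}\psi(\cdot/\delta)$, and $\widehat\psi$ is real, smooth and supported in $[1,128]$.

**Absolute continuity.** If $\|g\|_\infty\lesssim1$, the right side of (6.2) is $\lesssim\rho^{\Psi-1}$. The tail of $m*\psi_\delta$ outside $[0,1]$ is negligible, so duality gives $\|m*\psi_\delta\|_1\lessapprox\rho^{(\Psi-1)/2}$. This is summable when $\Psi>1$.

**Dimension.** Let $\gamma=\inf\{\dim E:E\text{ Borel},\ m(E)>0\}$. Since $m(J)\lesssim|J|^\alpha$, we have $\gamma>0$. Suppose that $\gamma<\min\{\Psi,1\}$. Choose $0<\gamma_-<\gamma<\gamma_+<1$ so close to $\gamma$ that
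$$2\gamma_+-\tfrac12(\Psi+\gamma_-)<\gamma_-.$$
Call $z\in\rho\mathbb Z$ *heavy* if $D(z)>\rho^{\gamma_--\Sigma}$. There are $O(\rho^{-\gamma_-})$ heavy points.

Let $X_\delta=\{z\in[0,1]:|m*\psi_\delta(z)|>\delta^{\gamma_+-1}\}$. Take $\delta$-separated points $z_1,\dots,z_N\in X_\delta$ at distance at least $3\rho$ from every heavy point. Apply (6.2) to
$$g=\delta\sum_j\epsilon_j\psi_\delta(\cdot-z_j),$$
with unimodular $\epsilon_j$ chosen so that all the terms of $\int\bar g\,dm$ are positive. We have $\|g\|_2^2\lesssim N\delta$, and $g$ is negligible within $\rho$ of the heavy points. Therefore
$$N^2\delta^{2\gamma_+}\lessapprox N\delta^{(\Psi+\gamma_-)/2}.$$
For small $\varepsilon$ this gives $N\lesssim\delta^{-\gamma_-}$.

The $\delta^{1-\varepsilon}$-neighbourhood of $X_\delta$ is thus covered by $O(\rho^{-\gamma_-})$ intervals of length $\rho$ and $O(\delta^{-\gamma_-})$ intervals of length $\delta^{1-\varepsilon}$. The limsup of these neighbourhoods has dimension at most $\gamma_-/(1-\varepsilon)<\gamma$, so it is $m$-null.

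Let $z$ be a point of the support of $m$ outside this limsup. Take a Schwartz function $h\ge1_{[-1,1]}$ with spectrum in $[-1,1]$. Only the terms with $\delta'\ge\delta$ in the decomposition of $m$ contribute to the following integral, so
$$m(B(z,\delta))\le\int h\Big(\frac{z'-z}\delta\Big)dm(z')\lesssim_z\delta\sum_{\delta'\ge\delta}(\delta')^{\gamma_+-1}\lesssim\delta^{\gamma_+}.$$
This holds for $m$-almost every $z$. The mass distribution principle gives $\gamma\ge\gamma_+$, a contradiction. ∎
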